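\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Xc}{\mathcal X}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{QT}{Theorem}
\renewcommand{\theQT}{\Alph{QT}}
\newtheorem{Lem}[QT]{Lemma}
\newtheorem{Cor}[QT]{Corollary}
\newtheorem{Prop}[QT]{Proposition}
\newtheorem*{App}{Proposition}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}
\title{The exceptional set of Goldbach numbers\\ in intervals of logarithmic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
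\maketitle

\begin{abstract}
We prove that almost all even numbers in every interval $(X,X+H]$ are sums of
two primes as soon as $H/\log^2X\to\infty$. This is the range of Selberg's
theorem on primes in almost all short intervals. The previous condition, from
1993, was $H/\log^6X\to\infty$. For a polynomial $\phi$ of degree at least two
we prove that $2\phi(n)$ is a sum of two primes for almost all $n$ in every
interval $(N,N+(\log N)^{1+\varepsilon}]$. Both results come with a power
saving and use the recently established Generalized Riemann Hypothesis. The
main new ingredient is an unconditional minor-arc estimate for primes in short
intervals which loses no power of $\log X$.
\end{abstract}

\section{Introduction}
\label{sec:1}

Let $X$ be a large integer, put $L=\log X$, and let $E(X,H)$ be the number of
even integers in $(X,X+H]$ which are not sums of two primes. Under the Riemann
Hypothesis, Selberg \cite{Sel} showed in 1943 that almost all intervals of
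length $H$ below $X$ contain the expected number of primes if $H/L^2\to\infty$.
It follows that every interval $(X,X+CL^2]$ contains at least one Goldbach
number, for a suitable constant $C$ (K\'atai \cite{Kat}, Montgomery and Vaughan
\cite{MV}). Under the Generalized Riemann Hypothesis (GRH), Kaczorowski, Perelli
and Pintz \cite{KPP} proved in 1993 that
\beq
\label{eq:1.1}
E(X,H)=o(H)\qquad\text{if }H/L^6\to\infty.
\eeq
GRH has now been proved \cite{Alp,Liu}. Returning to the problem in this light,
Pintz \cite{Pin} showed very recently that at least $2.8\%$ of the even numbers
in $(X,X+CL^2]$ are Goldbach numbers.

We close the gap between these results. All our theorems depend on GRH, which
we quote as Theorem~\ref{A}; a reader who prefers to may regard it as a
hypothesis. Write
\[
\mathcal R(m)=\sum_{0<n<m}\Lambda(n)\Lambda(m-n),\qquad
\Sg(m)=2\prod_{p>2}\Bigl(1-\frac1{(p-1)^2}\Bigr)
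\prod_{\substack{p\mid m\\p>2}}\frac{p-1}{p-2}
\]
for even $m\neq0$, and $\Sg(m)=0$ for odd $m$.

\begin{Thm}
\label{th:1}
For every $\varepsilon>0$ and $L^2\leq H\leq X$,
\[
E(X,H)\ll_\varepsilon H\,\bigl(H/L^2\bigr)^{-1/2+\varepsilon}.
\]
If $H/L^2\to\infty$, then $\mathcal R(m)=(1+o(1))\Sg(m)m$ for all but $o(H)$
even numbers $m\in(X,X+H]$.
\end{Thm}

Next let $\phi\in\Z[x]$ have degree $k\geq2$ and positive leading coefficient.
Let $E_{k,\phi}(N,J)$ count the $n\in(N,N+J]$ for which $2\phi(n)$ is not a sum
of two primes. Perelli \cite{Per} obtained $E_{k,\phi}(N,J)=o(J)$ for
$J\geq N^{1/3+\varepsilon}$. For $J=N$, Br\"udern, Kawada and Wooley \cite{BKW}
found a power saving. Alth\"ofer, Chen, Perelli and Pintz \cite{ACPP} then
reached the exponent $1-1/(k+1)$ for $k>4$, and better ones for $k\leq4$. We
show that the exponent $1-1/(k+1)$ persists in all intervals, down to a length
even smaller than that of Theorem~\ref{th:1}.

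\begin{Thm}
\label{th:2}
For every $\varepsilon>0$, $N\geq2$ and $\log N\leq J\leq N$,
\[
E_{k,\phi}(N,J)\ll_{\phi,\varepsilon}
J^\varepsilon\Bigl(\log N+J^{1-1/(k+1)}(\log N)^{2/(k(k+1))}\Bigr).
\]
In particular, $E_{k,\phi}(N,J)\ll J^{1-c}$ for
$(\log N)^{1+\varepsilon}\leq J\leq N$, with $c=c(k,\varepsilon)>0$.
\end{Thm}

Both theorems follow from one mean-square estimate, which also covers prime
pairs. Extend $\Lambda$ to an even function on $\Z$ with $\Lambda(0)=0$, and put
\beq
\label{eq:1.2}
\Cc(h)=\sum_{1\leq n\leq X}\Lambda(n)\Lambda(n+h).
\eeq
Positive $h$ correspond to prime pairs, and $h\leq-X$ to Goldbach's problem.

\begin{Thm}
\label{th:3}
Let $F\in\Z[x]$ have degree $k\geq1$ and leading coefficient $b$. Let $J$ be an
integer with $\max(L,L^{2/k})\leq J\leq X^{1/k}$, and suppose that
$|F(j)|\leq BX$ for $1\leq j\leq J$. Put
\[
\Delta=J^k/L^2,\qquad D=\Delta\ \text{ if }k=1,\qquad D=J\ \text{ if }k\geq2.
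\]
Then, for every $\varepsilon>0$,
\[
\sum_{\substack{1\leq j\leq J\\F(j)\neq0}}
\bigl|\Cc(F(j))-\Sg(F(j))X\bigr|^2
\ll_{k,b,B,\varepsilon}X^2D^\varepsilon\bigl(L+J\Delta^{-1/(k(k+1))}\bigr).
\]
\end{Thm}

Both thresholds are natural. Suppose that, for $F(j)=j$, the sum in
Theorem~\ref{th:3} is $o(JX^2)$, where $J/L\to\infty$. Expanding the variance
shows that almost all intervals of length $J$ then contain the expected number
of primes. Such an estimate with $J=o(L^2)$ would therefore improve Selberg's
theorem. As for Theorem~\ref{th:2}, all representations of any $o(L/\log L)$
even numbers of size $X$ can be destroyed by deleting a proportion $o(1)$ of the
primes. We do not claim records for long intervals. For $H=X$, the exponent
$29/225+\varepsilon$ is reported in \cite{MCM}.

The large logarithmic exponent in \eqref{eq:1.1} reflects the sparseness of the
primes, which costs a power of $L$ in each mean-value estimate. We remove this
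loss by comparing two restrictions of a matrix. In one, the rows and columns are
indexed by integers without small prime factors. In the other, they are chosen
independently at random. Proposition~\ref{J} shows that the bounds available for
the second hold for the first.

This is used twice. A Type~II sum in short intervals is a quadratic form on
lattice vectors with both coordinates sifted. These have density about $L^{-2}$,
and we obtain cancellation on the minor arcs precisely when $H/L^2$ is large
(Proposition~\ref{L}). The matrix of the additive problem itself is indexed by
sifted integers, of density about $L^{-1}$. This gives the term $L$ in
Theorem~\ref{th:3}. GRH is not needed for either step.

Several ingredients are taken from elsewhere. Type~II sums are treated as
operators on primitive vectors with small determinants in recent work on Chowla's
conjecture and shifted primes; see Lichtman \cite{Lic} and L\"u, Wang and Wu
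\cite{LWW}. Transference from a sieve majorant goes back to Green and Tao
\cite{GT}, and Shao \cite{Shao} uses high traces in it in place of Cauchy's
inequality. The bounds for random submatrices are of the type found in
\cite{JX,RV,Tro}. The approximation $\Lambda_Q$ below is Heath-Brown's
\cite{HB}. The use of the weighted Vinogradov mean-value theorem on the
exceptional set follows \cite{ACPP}.

\section{Auxiliary results for primes and the singular series}
\label{sec:2}

The letters $A,B,\eta$ denote fixed positive constants, with $\eta$ small.
Implied constants may depend on them, on $k,b,\varepsilon$, on the integer
$\ell$ of Section~\ref{sec:3}, and on fixed smooth weights. We write
$e(u)=e^{2\pi iu}$, $c_q(n)$ for Ramanujan's sum, and
\[
P(y)=\prod_{p<y}p,\qquad g(h)=\prod_{p\mid h}\Bigl(1+\frac1p\Bigr).
\]
An integer is \emph{$y$-rough} if it is coprime to $P(y)$. The first result is
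due to Alp\"oge \cite{Alp}; a written proof is given by Liu \cite{Liu},
Theorem~1.1.

\begin{QT}
\label{A}
Every nontrivial zero of every Dirichlet $L$-function has real part $1/2$.
\end{QT}

Let $q\leq X$, $(a,q)=1$ and $\Psi(n)=\Lambda(n)e(an/q)-\mu(q)/\varphi(q)$. For
every interval $I\subseteq[-BX,BX]$, Theorem~\ref{A} gives the standard estimates
\begin{gather}
\label{eq:2.1}
\sum_{\substack{n\in I\\n\equiv r\bmod q}}\Lambda(n)
=1_{(r,q)=1}\frac{|I|}{\varphi(q)}+O(X^{1/2}L^2),\\
\label{eq:2.2}
\sum_{n\in I}\Psi(n)\ll(qX)^{1/2}L^2.
\end{gather}
It also gives Prachar's extension \cite{Pra} of Selberg's estimate; see
\cite{GY}. The case $h<q$ is trivial.

\begin{QT}
\label{B}
For $q\geq1$ and $1\leq h\leq Y$,
\[
\sum_{\substack{r\bmod q\\(r,q)=1}}\int_Y^{2Y}
\Bigl|\psi(x+h;q,r)-\psi(x;q,r)-\frac h{\varphi(q)}\Bigr|^2dx
\ll hY\log^2(2qY).
\]
\end{QT}

\begin{Cor}
\label{C}
With $\Psi$ and $I$ as above and $0<h\leq X$,
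\[
\int_{\mathbb R}\Bigl|\sum_{\substack{n\in I\\x<n\leq x+h}}\Psi(n)\Bigr|^2dx
\ll\begin{cases}qhXL^2,&h\leq X^{1/2},\\qhXL^4,&h>X^{1/2}.\end{cases}
\]
\end{Cor}

\begin{proof}
For $h<1$ the integral is $h\sum_{n\in I}|\Psi(n)|^2\ll hXL$. Let $h\geq1$. The
$x$ within $2h$ of $0$ or of an endpoint of $I$ have measure $O(h)$. For these we
use the trivial bound $O(hL)$ if $h\leq X^{1/2}$, and \eqref{eq:2.2} otherwise.
For the other $x$ we may assume by symmetry that $x>0$. We split the sum into
residue classes and apply Cauchy's inequality and Theorem~\ref{B} on dyadic
ranges. Prime powers not coprime to $q$ contribute $O(hL^4)$.
\end{proof}

We state the fundamental lemma of the sieve (\cite{FI}, Lemma~6.8) in
probabilistic form.

\begin{QT}
\label{D}
Let $n$ be a random integer with $\Prob(d\mid n)=\vartheta(d)+r_d$ for
$d\mid P(y)$. Suppose that $\vartheta$ is multiplicative and that
$0\leq\vartheta(p)\leq\min(c/p,1-1/c)$ for a constant $c$. Then, for
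$u\geq u_0(c)$,
\[
\Prob(n\text{ is $y$-rough})=(1+O_c(e^{-u}))\prod_{p<y}(1-\vartheta(p))
+O\Bigl(\sum_{d\mid P(y),\ d\leq y^u}|r_d|\Bigr).
\]
\end{QT}

The conclusion is trivially true if some $p<y$ always divides $n$ and has
$\vartheta(p)=1$. We also need the usual sieve bounds
\beq
\label{eq:2.3}
\Cc(h)\ll g(h)X,\qquad\Sg(h)\ll g(h)\ll\log L\qquad(0<|h|\leq BX),
\eeq
and Wooley's theorem \cite{Woo}, Corollary~1.4.

\begin{QT}
\label{E}
If $s=k(k+1)/2$ and $\lambda_1,\ldots,\lambda_J\in\mathbb C$, then
\[
\int_{[0,1]^k}\Bigl|\sum_{j\leq J}\lambda_je(\xi_1j+\cdots+\xi_kj^k)\Bigr|^{2s}
d\xi\ll J^\eta\Bigl(\sum_{j\leq J}|\lambda_j|^2\Bigr)^s.
\]
\end{QT}

The last two lemmas of this section control singular series over very short
ranges.

\begin{Lem}
\label{F}
Let $n_1,\ldots,n_m$ be integers with $0<|n_i|\leq X^2$. Suppose that, for each
$d\geq1$, at most $O(m/d+m/L^2)$ of them are divisible by $d$. Then, for fixed
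$c>0$ and all $y\geq2$,
\[
\sum_{i\leq m}\Bigl(\prod_{p\mid n_i,\ p\geq y}\Bigl(1+\frac cp\Bigr)-1\Bigr)
\ll my^{-1/2}.
\]
In particular, $\sum_ig(n_i)^A\ll m$.
\end{Lem}

\begin{proof}
Each $n_i$ has $O(L)$ prime factors. If $y\geq L^2$, each product is therefore
$1+O(L/y)$, which suffices. If $y<L^2$, the primes $p\geq L^2$ contribute a
factor $1+O(1/L)$, and $1/L\leq y^{-1/2}$. Expanding the product over the
remaining primes gives a total of
\[
m+O\Bigl(m\sum_{d\geq y}\frac{c^{\omega(d)}}{d^2}
+\frac m{L^2}\prod_{p<L^2}\Bigl(1+\frac cp\Bigr)\Bigr)=m+O(my^{-1/2}).\qedhere
\]
\end{proof}

For $Q\geq2$ put $\Sg_Q(h)=\sum_{q\leq Q}\mu^2(q)c_q(h)/\varphi(q)^2$. Clearly
$\Sg_Q(h)\ll\log Q$.

\begin{Lem}
\label{G}
Under the hypotheses of Theorem~\ref{th:3}, if $Q=\Delta^{1/4}\geq2$, then
\[
\sum_{j\leq J,\ F(j)\neq0}|\Sg(F(j))-\Sg_Q(F(j))|^2
\ll J\Delta^{-1/2+\eta}+LD^\eta.
\]
\end{Lem}

\begin{proof}
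Put $H=J^k$ and $\Sg^*(h)=\sum_{q\mid P(H)}c_q(h)/\varphi(q)^2$. Comparing Euler
products gives $\Sg(h)-\Sg^*(h)\ll g(h)L/H\ll1/\Delta$ for $0<|h|\leq BX$. Since
$|c_q(h)|=\varphi((q,h))$ for squarefree $q$, we also have
\[
\Sg^*(h)-\Sg_Q(h)\ll\sum_{d\mid(h,P(H))}\frac{\min(1,d/Q)}{\varphi(d)}.
\]
A squarefree $d$ divides $F(j)$ for $O(k^{\omega(d)}(J/d+1))$ indices $j\leq J$.
Hence the sum over $j$ of the square of the last expression is
\[
\ll\sum_{d,d'\mid P(H)}\frac{k^{\omega(dd')}}{\varphi(d)\varphi(d')}
\Bigl(\frac J{[d,d']}\Bigl(\frac{dd'}{Q^2}\Bigr)^{1-\eta}+1\Bigr)
\ll JQ^{-2+2\eta}+(\log H)^{3k}.
\]
Finally, $\log H\ll\log D+\log L$.
\end{proof}

\section{Auxiliary results for matrices over sifted sets}
\label{sec:3}

For $M_2\geq M_1\geq1/2$ let
\[
\Gamma(M_1,M_2)=\Bigl\{\begin{pmatrix}m&n\\m'&n'\end{pmatrix}\in SL_2(\Z):
M_1<m\leq2M_1,\ 1\leq n\leq M_2,\ 0\leq m'<m\Bigr\}.
\]

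\begin{Lem}
\label{H}
If $d$ is squarefree and $\gamma_0\in SL_2(\Z/d\Z)$, then the number of
$\gamma\in\Gamma(M_1,M_2)$ with $\gamma\equiv\gamma_0\pmod d$ is
\[
\frac{M_1M_2}{\zeta(2)|SL_2(\Z/d\Z)|}+O\bigl(M_2(M_1d)^{2/3}\bigr).
\]
\end{Lem}

\begin{proof}
Let $m_0,n_0,m_0',n_0'$ represent the entries of $\gamma_0$, and fix
$m\equiv m_0\pmod d$. Put $d_1=(m,d)$, $d_2=d/d_1$, $r=md_1$ and $c=mn_0'-1$.
Then $(cd_2,r)=1$. We must count the pairs $(n,m')$ with $n\equiv n_0$,
$m'\equiv m_0'\pmod d$ and $nm'\equiv c\pmod{md}$. Since
$n_0m_0'\equiv c\pmod d$, these conditions are equivalent to
\[
n\equiv n_0\ (\mathrm{mod}\ d),\quad(n,m)=1,\quad
m'\equiv m_0'\ (\mathrm{mod}\ d_2),\quad m'\equiv c\bar n\ (\mathrm{mod}\ r).
\]
Given $n$, a suitable $m'\in[0,m)$ exists exactly when
$\bar d_2(c\bar n-m_0')$ lies in a certain set of $m/d_2+O(1)$ consecutive
residues modulo $r$. It is then unique.

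We detect this set by additive characters modulo $r$. Completion and Weil's
bound (\cite{IK}, Corollary~11.12) give
\[
\sum_{\substack{n\leq M_2,\ (n,r)=1\\n\equiv n_0\bmod d}}e(t\bar n/r)
\ll\frac{M_2}{M_1}r^{3/5}(t,r)^{1/2}.
\]
Thus the nonzero frequencies contribute $O(M_2M_1^{-1}r^{2/3})$. Since
$m/(d_2r)=1/d$ and $(n_0,d_1)=1$, the zero frequency contributes
$M_2d^{-2}\prod_{p\mid m,\,p\nmid d}(1-1/p)$, with an error of the same size.
The sum of this product over our $m$ is
$M_1d^{-1}\prod_{p\nmid d}(1-p^{-2})+O(\log4M_1)$. The lemma follows because
$|SL_2(\Z/d\Z)|=d^3\prod_{p\mid d}(1-p^{-2})$.
\end{proof}

Fix an integer $\ell\geq2$. For a matrix $M$ let $\|M\|$ be the operator norm
and $\|M\|_{2\ell}=(\tr(MM^*)^\ell)^{1/2\ell}$ the Schatten norm. Neither
increases on passing to a submatrix. The next lemma is a case of the
noncommutative Rosenthal inequality \cite{JX}; we include a short proof.

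\begin{Lem}
\label{I}
Let $M$ have rows $a_x$. Form $M'$ by keeping each row independently with
probability $\varrho\leq1/2$. Then
\[
\E\|M'\|_{2\ell}^{2\ell}\ll\varrho^\ell\|M\|_{2\ell}^{2\ell}
+\varrho\sum_x|a_x|^{2\ell}.
\]
\end{Lem}

\begin{proof}
Regard the $a_x$ as column vectors. Let $\xi_x$ indicate that row $x$ is kept,
and put $S=\sum_x\xi_xa_xa_x^*$ and $S_x=S-\xi_xa_xa_x^*$. Then
\[
\E\|M'\|_{2\ell}^{2\ell}=\E\tr S^\ell
=\varrho\sum_x\E\langle(S_x+a_xa_x^*)^{\ell-1}a_x,a_x\rangle.
\]
Define $t\geq0$ by $\langle S_x^{\ell-1}a_x,a_x\rangle=|a_x|^2t^{\ell-1}$. The
spectral theorem and H\"older's inequality give
$\langle S_x^ia_x,a_x\rangle\leq|a_x|^2t^i$ for $0\leq i<\ell$. On expanding the
power, each of the $2^{\ell-1}$ terms is therefore at most
$|a_x|^{2i+2}t^{\ell-1-i}$ for some $0\leq i<\ell$. This is at most
$\langle S_x^{\ell-1}a_x,a_x\rangle+|a_x|^{2\ell}$.

Now $S=S_x$ on the event $\xi_x=0$, which is independent of $S_x$ and has
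probability at least $1/2$. Hence
$\E\langle S_x^{\ell-1}a_x,a_x\rangle\leq2\E\langle S^{\ell-1}a_x,a_x\rangle$.
With $\bar S=\varrho\sum_xa_xa_x^*$ we obtain
\[
\E\tr S^\ell\leq2^\ell\E\tr(\bar SS^{\ell-1})
+2^\ell\varrho\sum_x|a_x|^{2\ell}.
\]
By the inequalities of H\"older and Young, the first term on the right is at
most $\frac12\E\tr S^\ell+O(\tr\bar S^\ell)$. Finally,
$\tr\bar S^\ell=\varrho^\ell\|M\|_{2\ell}^{2\ell}$.
\end{proof}

Let $\exp(L^{1/2})\leq z\leq X^{1/10}$. We consider a set $\Xc$ with
$L^2\ll|\Xc|\leq L^A$, and random subsets $U_y\subseteq\Xc$, of two kinds.

\medskip\noindent
{\bf Case $\nu=1$.} The set $\Xc\subseteq[-BX,BX]$ is a union of intervals, each
containing at least $L^2$ integers. We choose an integer $t$ uniformly from an
interval of length at least $X$. We put
$U_y=\{x\in\Xc:t+x\text{ is $y$-rough}\}$ and $d(x,x')=x-x'$.

\medskip\noindent
{\bf Case $\nu=2$.} The set $\Xc$ consists of primitive row vectors in $\Z^2$
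with positive second coordinate. It lies in a box centred at $0$ of area
$O(|\Xc|)$. We choose $\gamma$ uniformly from $\Gamma(M_1,M_2)$, where
$M_1\geq z^{1/2}$. We let $U_y$ be the set of $x\in\Xc$ for which both
coordinates of $x\gamma$ are $y$-rough, and put $d(x,x')=\det(x,x')$.

\medskip
In both cases, for fixed $x$, the numbers $d(x,x')$ with $x'\neq x$ satisfy the
hypothesis of Lemma~\ref{F}. This is clear for $\nu=1$. For $\nu=2$, the $x'$
with $d\mid\det(x,x')$ lie in a lattice of index $d$ containing $x$. If the box
contains two independent points of this lattice, it contains $O(|\Xc|/d)$ of its
points.

Let $x_1,\ldots,x_r\in\Xc$ be distinct, with $r\leq2\ell$. Let $n_p$ be the
number of their distinct images in $\Z/p\Z$ if $\nu=1$, and in the projective
line modulo $p$ if $\nu=2$. Put
\[
\delta_p=1-\frac{n_p}p\quad(\nu=1),\qquad
\delta_p=\Bigl(1-\frac{n_p}{p+1}\Bigr)\Bigl(1-\frac{n_p}p\Bigr)\quad(\nu=2).
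\]
For uniformly distributed $t$ or $\gamma$ modulo $p$, this is the probability
that $p$ divides none of the $\nu r$ numbers being sifted. For $\nu=2$ this uses
that $SL_2(\Z/p\Z)$ is doubly transitive on the projective line.

Apply Theorem~\ref{D} to the product of these $\nu r$ numbers. We have
$r_d\ll d^4z^{-1/6}$, trivially for $\nu=1$ and by Lemma~\ref{H} for $\nu=2$.
Thus, if $u\geq u_0$ and $y^u\leq z^{1/100}$,
\beq
\label{eq:3.1}
\Prob(x_1,\ldots,x_r\in U_y)=(1+O(e^{-u}))\prod_{p<y}\delta_p+O(z^{-1/10}).
\eeq
Moreover, $\delta_p(1-1/p)^{-\nu r}$ is always $1+O(1/p)$. It is $1+O(1/p^2)$ if
$p$ divides no $d(x_i,x_j)$ with $i\neq j$, since then $n_p=r$.

\begin{Prop}
\label{J}
In either case put $\varpi=(\log z)^{-\nu}$ and $T=\varpi|\Xc|$. Let $K$ be a
matrix indexed by $\Xc\times\Xc$. Suppose that $\|K\|\leq K_0$, that all rows
and columns have Euclidean norm at most $K_1$, and that all entries have modulus
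at most $K_2$. Then, for $2\leq Y\leq L^A$,
\begin{multline*}
\E\max_{|a|,|a'|\leq1_{U_z}}\Bigl|\sum_{x,x'}K(x,x')a(x)a'(x')\Bigr|\\
\ll T(\log Y)^8\Bigl\{\varpi K_0\Bigl(\frac{|\Xc|K_1^2}{K_0^2}\Bigr)^{1/2\ell}
+T^{1/2\ell}(\varpi^{1/2}K_1+K_2)+\frac{TK_2}Y\Bigr\}.
\end{multline*}
\end{Prop}

\begin{proof}
We may assume that $X$ and $Y$ are large. Put
\[
u=2\ell\log Y,\quad y_1=Y^{4\ell},\quad y_2=z^{1/(100u)},\quad
\varrho=\prod_{y_1\leq p<y_2}\Bigl(1-\frac1p\Bigr)^\nu.
\]
Then $y_1<y_2$ and $\varrho\asymp\varpi(\log Y)^{2\nu}$. In particular,
$\varrho\leq1/2$ and $\varrho|\Xc|\gg1$. Let $V$ contain each element of $\Xc$
independently with probability $\varrho$, independently of $t$ or $\gamma$. We
compare
\[
U=U_{y_2}\supseteq U_z\qquad\text{with}\qquad U'=U_{y_1}\cap V.
\]

For distinct $x_1,\ldots,x_r$ and a suitable constant $c$, put
\[
G=\prod_{i<j}\ \prod_{p\mid d(x_i,x_j),\ p\geq y_1}\Bigl(1+\frac cp\Bigr).
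\]
Apply \eqref{eq:3.1} with $y=y_1$ and with $y=y_2$. The probabilities that all
the $x_i$ lie in $U$, and that they all lie in $U'$, differ by
\[
\ll\varrho^r\bigl((G-1)+G(e^{-u}+y_1^{-1})\bigr)+z^{-1/10}.
\]
The inequality of arithmetic and geometric means and Lemma~\ref{F} show that
the sum of $G-1$ over all such $r$-tuples is $O(|\Xc|^ry_1^{-1/2})$. So the sum
of these differences, over all tuples with $r\leq2\ell$, is
$O((\varrho|\Xc|/Y)^{2\ell})$.

Write $K_{S,S'}$ for the submatrix with rows in $S$ and columns in $S'$, and
$K_S=K_{S,S}$. Expanding the trace, and using $U'\subseteq V$, we obtain
\beq
\label{eq:3.2}
\E\|K_U\|_{2\ell}^{2\ell}\leq\E\|K_V\|_{2\ell}^{2\ell}
+O\bigl((\varrho|\Xc|K_2/Y)^{2\ell}\bigr).
\eeq

The diagonal part of $K_V$ contributes $O(\varrho|\Xc|K_2^{2\ell})$. The
off-diagonal part of $K$ is four times the mean, over all $S\subseteq\Xc$, of
the matrix that keeps only the entries in $S\times(\Xc\setminus S)$. The sets
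$V\cap S$ and $V\setminus S$ are independent. By convexity, the off-diagonal
part therefore contributes $O(\E\|K_{V,V'}\|_{2\ell}^{2\ell})$, where $V'$ is an
independent copy of $V$.

We apply Lemma~\ref{I} first to the rows and then to the columns. This gives
\[
\E\|K_{V,V'}\|_{2\ell}^{2\ell}\ll\varrho^{2\ell}\|K\|_{2\ell}^{2\ell}
+\varrho^{\ell+1}|\Xc|K_1^{2\ell}
+\varrho\sum_x\E\Bigl(\sum_{x'\in V'}|K(x,x')|^2\Bigr)^\ell.
\]
By Lemma~\ref{I} for a single column, the last expectation is
$O((\varrho K_1^2)^\ell+\varrho K_1^2K_2^{2\ell-2})$. Together with
\eqref{eq:3.2}, we have proved
\beq
\label{eq:3.3}
\E\|K_U\|_{2\ell}^{2\ell}\ll\varrho^{2\ell}\|K\|_{2\ell}^{2\ell}
+\varrho|\Xc|(\varrho K_1^2+K_2^2)^\ell+(\varrho|\Xc|K_2/Y)^{2\ell}.
\eeq
For the matrix with all entries $1$, this gives
$\E|U|^{2\ell}\ll(\varrho|\Xc|)^{2\ell}$. The maximum in the proposition is at
most $|U|\,\|K_U\|_{2\ell}$, and
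$\|K\|_{2\ell}^{2\ell}\leq K_0^{2\ell-2}|\Xc|K_1^2$. H\"older's inequality and
\eqref{eq:3.3} complete the proof.
\end{proof}

\section{Auxiliary results for exponential sums over primes}
\label{sec:4}

In this section $H\leq X$ and $\Delta=H/L^2\geq\Delta_0$, where $\Delta_0$ is a
large constant. We measure how close $\alpha\in\mathbb R$ is to a rational with
small denominator by
\[
\hh(\alpha)=\min_{q\geq1,\ a\in\Z}(q+H|q\alpha-a|).
\]
Dirichlet's theorem gives $\hh(\alpha)\leq2H^{1/2}$. From the definition,
\beq
\label{eq:4.1}
\hh(\alpha+\xi/H)\geq\hh(\alpha)/(1+|\xi|).
\eeq
Fix a real smooth function $w$ of compact support. For a finitely supported
function $G$ on $\Z$ define
\beq
\label{eq:4.2}
\begin{split}
\|G\|_\alpha^2
&=\int_{\mathbb R}\Bigl|\sum_nG(n)e(\alpha n)w\Bigl(\frac{n-x}H\Bigr)\Bigr|^2dx\\
&=H\sum_{n,n'}G(n)\overline{G(n')}\kappa(n-n').
\end{split}
\eeq
Here $\kappa(h)=e(\alpha h)w^*(h/H)$, and $w^*(u)=\int w(u+v)w(v)\,dv$ is
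supported in some interval $[-c_w,c_w]$. When $\Delta\leq L^A$ we always take
\beq
\label{eq:4.3}
z=X^{1/(2\log\Delta)},
\eeq
which lies in the range of Section~\ref{sec:3}.

\begin{Lem}
\label{K}
Let $\Delta\leq L^A$, $\hh(\alpha)\geq\Delta^{1/2}$, $M,N\geq z$ and
$MN\leq BX$. Let $a_1$ be supported on the primes in $[M,2M)$, and $a_2$ on the
$z$-rough integers in $[N,2N)$, with $|a_1|,|a_2|\leq1$. Then their Dirichlet
convolution satisfies
\[
\|a_1*a_2\|_\alpha^2\ll\frac{H^2MN}{(\log z)^4}\,\Delta^{-1/2+\eta}.
\]
\end{Lem}

\begin{proof}
Put $\varpi=(\log z)^{-2}$, so that $\varpi H\geq\Delta$. For
$v=(v_1,v_2)\in\Z^2$ let $\beta(v)=a_1(v_1)\overline{a_2(v_2)}$. Since
$mn-m'n'=\det((m,n'),(m',n))$, the expression to be estimated is $H\Sigma$,
where
\[
\Sigma=\sum_{v,v'}\beta(v)\overline{\beta(v')}\kappa(\det(v,v')).
\]
We must show that $\Sigma\ll\varpi^2HMN\Delta^{-1/2+\eta}$.

An integer up to $4BX$ has $O(\log\Delta)$ prime factors $p\geq z$. Hence the
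terms with $\det(v,v')=0$ have total modulus $O(\varpi MN\log\Delta)$, which is
acceptable. In any other nonzero term, $0<|\det(v,v')|\leq c_wH<z$. As the
coordinates are $z$-rough, both vectors are then primitive. We may therefore
restrict $\Sigma$ to primitive $v$ and $v'$. From now on we use only that $a_1$
and $a_2$ are supported on $z$-rough numbers. By symmetry we may suppose that
$M\leq N$.

\emph{Dissection.} To each $v$ we assign, by Dirichlet's theorem, a primitive
vector $u=(u_1,u_2)$ with
\[
1\leq u_1\leq M/H^{1/2},\qquad|u_1v_2/v_1-u_2|\leq H^{1/2}/M.
\]
Choose $R\in\{1,2,4,\ldots\}$ so that $M_1<u_1\leq2M_1$, where
$M_1=M/(2RH^{1/2})$. Then $1\leq u_2\leq M_2:=5M_1N/M$. Thus $u$ is the first
row of a unique $\gamma\in\Gamma_R:=\Gamma(M_1,M_2)$, and
\beq
\label{eq:4.4}
|\Gamma_R|\ll MN/(R^2H).
\eeq

Let $v'\in[M,2M)\times[N,2N)$ be primitive with $|\det(v,v')|\leq c_wH$; this
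includes $v'=v$. Write $v'=(i,j)\gamma$. The slopes of $v$ and $v'$ differ by at
most $c_wH/M^2$, so
\[
|j|=|\det(u,v')|\leq c_1H^{1/2},\qquad c_1=2+2c_w.
\]
We have $j\neq0$ because $v'\neq\pm u$. Also $|i-v_1'/u_1|\leq|j|$, and
$v_1'/u_1$ lies between $RH^{1/2}$ and $4RH^{1/2}$. Hence $v'=\pm x\gamma$ with
$x$ in
\[
\Xc=\{(i,j)\text{ primitive}:1\leq j\leq c_1H^{1/2},\
(R-c_1)H^{1/2}\leq|i|\leq(4R+c_1)H^{1/2}\}.
\]
Note that $|\Xc|\asymp RH$.

For fixed $v$, each value of the determinant arises from at most one $v'$. By
\eqref{eq:4.4}, there are $O(MN/R)$ vectors $v$ with a given $R$. Thus the terms
with $R>L^{A+4}$ contribute $O(HMNL^{-A-4})$, which is acceptable.

Let $R\leq L^{A+4}$. Then $M_1\geq z^{1/2}$, and we are in Case $\nu=2$ of
Section~\ref{sec:3}. The $v$ assigned to one $\gamma$ contribute four bilinear
forms on $\Xc$, one for each choice of signs. Their coefficients are bounded by
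$1_{U_z}$, and their matrices
\[
K(x,x')=\kappa(\pm\det(x,x'))
\]
do not depend on $\gamma$.

\emph{Norm of $K$.} Each row and column of $K$ has $O(H)$ nonzero entries. This
is trivial if $R\leq2c_1$. Otherwise $|i|\geq RH^{1/2}/2$ on $\Xc$. The
solutions $x'$ of $\det(x,x')=h$ differ by multiples of $x$, so $O(1)$ of them
lie in $\Xc$. Hence we may take $K_1\ll H^{1/2}$ and $K_2\ll1$, and
$\|K\|\ll H$.

For a second bound, let $\theta\in\mathbb R$ and let $E_\theta$ be the matrix
$(e(\theta ij))$ with $|i|\leq(4R+c_1)H^{1/2}$ and $|j|\leq c_1H^{1/2}$. By
Dirichlet's theorem there are coprime $a,q$ with $q\leq2H/\hh(\theta)$ and
$|q\theta-a|\leq\hh(\theta)/(2H)$. Necessarily $q\geq\hh(\theta)/2$. In a block
of $\lceil q/2\rceil$ consecutive $j$, the points $\theta j$ are $1/(2q)$-spaced
modulo $1$. The large sieve inequality gives
\[
\|E_\theta\|^2\ll(RH^{1/2}+q)(1+H^{1/2}/q)\ll RH/\hh(\theta).
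\]
The matrix $(e(\theta\det(x,x')))$ has entries $e(\theta ij')e(-\theta ji')$. Up
to the order of its columns it is a submatrix of $E_\theta\otimes E_\theta^*$,
so its norm is $O(RH/\hh(\theta))$. Fourier inversion of $w^*$ and
\eqref{eq:4.1} now give $\|K\|\ll RH/\hh(\alpha)$. Altogether we may take
\[
K_0\asymp H\min(1,R\Delta^{-1/2}).
\]

\emph{Conclusion.} Apply Proposition~\ref{J} with
$Y=T\asymp R\Delta(\log\Delta)^2$. We have $|\Xc|K_1^2/K_0^2\ll R\Delta\ll T$.
Since $\varpi H\geq\Delta$, we also have $(\varpi H)^{1/2}+1\ll\varpi K_0$. The
mean of our bilinear forms over $\gamma$ is therefore
$O(T^{1+1/\ell}\varpi K_0)$. By \eqref{eq:4.4} and $T\asymp\varpi RH$, the
contribution of $R$ to $\Sigma$ is
\[
\ll\varpi^2HMN\,\frac{(R\Delta^2)^{1/\ell}}{\max(R,\Delta^{1/2})}.
\]
The sum over $R$ is $O(\varpi^2HMN\Delta^{-1/2+3/\ell})$. Take $\ell\geq3/\eta$.
\end{proof}

We can now prove the minor-arc estimate. It does not depend on Theorem~\ref{A}.

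\begin{Prop}
\label{L}
If $\Delta\leq L^A$ and $\hh(\alpha)\geq\Delta^{1/2}$, then for every interval
$I\subseteq[-BX,BX]$,
\[
\|\Lambda1_I\|_\alpha^2\ll H^2X\Delta^{-1/2+\eta}.
\]
\end{Prop}

\begin{proof}
In \eqref{eq:4.2}, the $x$ within $X^{1/2}$ of $0$ or of an endpoint of $I$ are
negligible. By symmetry it suffices to treat $X^{1/2}\leq x\leq BX$, with
$\Lambda$ in place of $\Lambda1_I$. Let $\rho$ be the indicator function of the
$z$-rough integers in $[1,2BX]$. For $1\leq n\leq2BX$,
\beq
\label{eq:4.5}
\Lambda(n)=\rho(n)\log n-\sum_{\substack{pm=n\\p,m\geq z}}\rho(m)\log p,
\eeq
unless $n$ is a power of a prime below $z$ or is divisible by the square of a
prime $p\geq z$. There are $O(X/z)$ exceptions, with error $O(L)$ at each, and
they are negligible.

Split the last sum in \eqref{eq:4.5} into dyadic pieces with $MN\leq2BX$. The
sum of $(MN)^{1/2}$ over the pieces is $O(LX^{1/2})$, and $\log p\ll L$. By
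Lemma~\ref{K} and Minkowski's inequality, the contribution is
\[
\ll H^2X(L/\log z)^4\Delta^{-1/2+\eta/2}\ll H^2X\Delta^{-1/2+\eta}.
\]

In the first term of \eqref{eq:4.5} we may replace $\log n$ by $\log x$, so it
remains to estimate $L^2\|\rho\|_\alpha^2$. For $|h|\leq c_wH$, including $h=0$,
Theorem~\ref{D} with $u=\log\Delta$ gives
\[
\sum_n\rho(n)\rho(n+h)
=2BX\bigl(1+O(\Delta^{-1})\bigr)\Sg'(h)\prod_{p<z}\Bigl(1-\frac1p\Bigr)^2
+O(X^{2/3}),
\]
where $\Sg'(h)=\sum_{q\mid P(z)}c_q(h)/\varphi(q)^2$. We have $\Sg'(0)\ll L$, and
$0\leq\Sg'(h)\ll g(h)$ otherwise. Hence $\sum_h|\kappa(h)|\Sg'(h)\ll H$. By
Poisson summation,
\[
\sum_h\kappa(h)\Sg'(h)\ll H\sum_{q\mid P(z)}\frac1{\varphi(q)^2}
\sum_{a\bmod q}\Bigl(1+H\Bigl\|\alpha-\frac aq\Bigr\|\Bigr)^{-3},
\]
where $\|\cdot\|$ is the distance to the nearest integer. The inner sum is
$O(1+q/H)$. For $q\leq\Delta^{1/2}$ it is $O(q/\hh(\alpha))$. The right side is
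thus $O(H\Delta^{-1/2}\log\Delta+\log z)$. It follows from \eqref{eq:4.2} that
$L^2\|\rho\|_\alpha^2\ll H^2X\Delta^{-1/2}(\log\Delta)^3$.
\end{proof}

To remove the major arcs, put $Q=\Delta^{1/4}$ and
\[
\Lambda_Q(n)=\sum_{q\leq Q}\frac{\mu(q)}{\varphi(q)}c_q(n),\qquad
f=\Lambda-\Lambda_Q.
\]
We no longer assume that $\Delta\leq L^A$.

\begin{Prop}
\label{M}
For every $\alpha\in\mathbb R$ and every interval $I\subseteq[-BX,BX]$,
\[
\|f1_I\|_\alpha^2\ll H^2X\Delta^{-1/2+\eta}.
\]
\end{Prop}

\begin{proof}
Let the reduced fraction $a/q$ attain the minimum $\hh=\hh(\alpha)$. Put
$\theta=\alpha-a/q$ and $G(n)=\mu(q)e(-an/q)/\varphi(q)$. For real $\beta$,
partial summation gives
\beq
\label{eq:4.6}
\sum_{n\in I}e(\beta n)w\Bigl(\frac{n-x}H\Bigr)\ll\frac H{1+H\|\beta\|},
\eeq
and the sum vanishes unless $|x|\ll X$. Therefore
\beq
\label{eq:4.7}
\|G1_I\|_\alpha^2\ll H^2X(\hh^{-1}\log2\hh)^2.
\eeq

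The fractions $a'/q'$ occurring in $\Lambda_Q$ are $Q^{-2}$-spaced, and
$Q^3\leq H$. Hence the terms of $\Lambda_Q$ with $q'(1+H\|\alpha-a'/q'\|)>Q$
contribute $O(HQ^{-1}\log Q)$ to the sum inside \eqref{eq:4.2}, by
\eqref{eq:4.6}. Since $2Q^2<H$, there is at most one other term. It is equal to
$G$, and it is present exactly when $\hh\leq Q$. Using \eqref{eq:4.7} when
$\hh>Q$, we get in both cases
\beq
\label{eq:4.8}
\|(\Lambda_Q-G)1_I\|_\alpha^2\ll H^2X\Delta^{-1/2}(\log\Delta)^2.
\eeq

Next, $(\Lambda(n)-G(n))e(\alpha n)=\Psi(n)e(\theta n)$. Cut the support of
$e(\theta u)w(u/H)$ into $O(1+H|\theta|)$ pieces of length $H/(1+H|\theta|)$. On
each piece the derivative is $O(|\theta|+1/H)$. Partial summation,
Corollary~\ref{C} and Minkowski's inequality give
\beq
\label{eq:4.9}
\|(\Lambda-G)1_I\|_\alpha^2\ll q(1+H|\theta|)HXL^2\Delta^{\eta/2}
=H^2X\hh\Delta^{-1+\eta/2}.
\eeq
Here $\Delta^{\eta/2}$ absorbs the extra factor $L^2$ when $H>X^{1/2}$.

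If $\hh\leq2\Delta^{1/2+\eta/2}$, the proposition follows from \eqref{eq:4.8}
and \eqref{eq:4.9}. Otherwise $\hh\leq2L\Delta^{1/2}$ shows that
$\Delta\leq L^{2/\eta}$. We then use Proposition~\ref{L}, \eqref{eq:4.7} and
\eqref{eq:4.8}.
\end{proof}

Put $\Cc_f(h)=\sum_{1\leq n\leq X}f(n)f(n+h)$.

\begin{Cor}
\label{N}
Let $W(u)=\int w_1(u+v)w_2(v)\,dv$, where $w_1,w_2$ are fixed real smooth
functions of compact support. For $|h_0|\leq BX$ and $\alpha\in\mathbb R$,
\beq
\label{eq:4.10}
\sum_hW\Bigl(\frac{h-h_0}H\Bigr)e(\alpha h)\Cc_f(h)\ll HX\Delta^{-1/2+\eta}.
\eeq
Moreover, for $|h|\leq BX$,
\beq
\label{eq:4.11}
\Cc(h)=\Cc_f(h)+\Sg_Q(h)X+O(QX^{1/2}L^2).
\eeq
\end{Cor}

\begin{proof}
The left side of \eqref{eq:4.10} equals
\[
\frac1H\int\Bigl(\sum_{n'}f(n')e(\alpha n')w_1\Bigl(\frac{n'-h_0-x}H\Bigr)\Bigr)
\Bigl(\sum_{1\leq n\leq X}f(n)e(-\alpha n)w_2\Bigl(\frac{n-x}H\Bigr)\Bigr)dx.
\]
Only $|n'|\ll X$ occur. Apply Cauchy's inequality and Proposition~\ref{M}.

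For \eqref{eq:4.11}, expand $\Cc_f(h)$. By \eqref{eq:2.1} and the formula
$c_q(n)=\sum_{d\mid(q,n)}d\mu(q/d)$, each of the two correlations of $\Lambda$
with $\Lambda_Q$ equals $\Sg_Q(h)X+O(QX^{1/2}L^2)$. Summing geometric series
shows that the correlation of $\Lambda_Q$ with itself is
$\Sg_Q(h)X+O(Q^3\log Q)$. Finally, $Q^2\leq X^{1/2}$.
\end{proof}

\section{Proof of the theorems}
\label{sec:5}

\subsection*{Proof of Theorem 3}

Put $H=J^k$, $s=k(k+1)/2$ and $\eta=\varepsilon/10$, where we may assume that
$\varepsilon<1$. Note that $\Delta\leq D^k$ and $D\leq J$. If $\Delta$ is
bounded, the theorem follows from \eqref{eq:2.3}, together with Lemma~\ref{F}
when $k=1$. So let $\Delta\geq\Delta_0$ be large; then $D$ and $X$ are large as
well.

Call $j$ \emph{regular} if $F(j)\neq0$ and $g(F(j))\leq D^\eta$. For $k\geq2$,
every $j$ with $F(j)\neq0$ is regular. For $k=1$, the other indices contribute
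$O(X^2J/\Delta)$, by \eqref{eq:2.3} and Lemma~\ref{F}. Put
\[
\lambda_j=\Cc_f(F(j))/X\ \text{ for regular }j,\qquad
\lambda_j=0\ \text{ otherwise},\qquad Z=\sum_{j\leq J}\lambda_j^2.
\]
The square of the error in \eqref{eq:4.11} is $O(X^2\Delta^{-1/2+\eta/k})$. In
view of Lemma~\ref{G}, it is enough to derive a contradiction from
\beq
\label{eq:5.1}
Z>D^\varepsilon\bigl(L+J\Delta^{-1/(2s)}\bigr).
\eeq
With $\sigma(h)=\sum_{j:F(j)=h}\lambda_j$ we have
\beq
\label{eq:5.2}
XZ=\sum_h\sigma(h)\Cc_f(h).
\eeq

\emph{Decomposition of $\sigma$.} Write $F(x)=b_0+b_1x+\cdots+b_{k-1}x^{k-1}+bx^k$.
Interpolation at $k+1$ equally spaced integers in $[1,J]$ shows that
$|b_i|J^i\ll X$. Define
\[
\bp(j)=(j,\ldots,j^{k-1},bj^k),\qquad
\pi(\bp)=b_0+b_1p_1+\cdots+b_{k-1}p_{k-1}+p_k
\]
for $\bp\in\Z^k$, so that $\pi(\bp(j))=F(j)$.

Choose $W$ as in Corollary~\ref{N}, equal to $1$ on $[-|b|,|b|]$ and supported
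in $[-|b|-2,|b|+2]$. Put $\mathbf W(\bp)=\prod_iW(p_i/J^i)$. Fix an integer
$B_1>(s+2)|b|+4$, and let
\[
\Xi=\prod_{i=1}^k\bigl((B_1J^i)^{-1}\Z/\Z\bigr),\qquad
\widehat\lambda(\xi)=\sum_{j\leq J}\lambda_je(-\xi\cdot\bp(j)).
\]
Then $|\Xi|\asymp J^s$. Put $\delta=D^{-\eta}$. Let $\Xi_1$ be the set of
$\xi\in\Xi$ with $|\widehat\lambda(\xi)|>\delta Z$, and $\Xi_2$ its complement.
Fourier inversion gives $\sigma=\sigma_1+\sigma_2$, where
\[
\sigma_i(h)=\frac1{|\Xi|}\sum_{\xi\in\Xi_i}\widehat\lambda(\xi)
\sum_{\bp:\,\pi(\bp)=h}\mathbf W(\bp)e(\xi\cdot\bp).
\]
Both functions are supported on $|h|\ll X$.

\emph{The large frequencies.} By the choice of $B_1$, the mean of
$|\widehat\lambda|^{2s}$ over $\Xi$ equals its integral over $[0,1]^k$. This is
$O(D^\eta Z^s)$, by Parseval's identity for $k=1$ and by Theorem~\ref{E} for
$k\geq2$. Using \eqref{eq:5.1}, we get
\beq
\label{eq:5.3}
S:=\sum_{\xi\in\Xi_1}|\widehat\lambda(\xi)|
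\ll ZD^{2s\eta}(J/Z)^s\ll Z\Delta^{1/2}D^{-2\eta}.
\eeq
There are $O(J^s/H)$ choices of $p_1,\ldots,p_{k-1}$. For each of them and each
$\xi\in\Xi_1$, apply \eqref{eq:4.10}, with $\eta/k$ in place of $\eta$, to the
sum over $p_k$. This yields
\beq
\label{eq:5.4}
\sum_h\sigma_1(h)\Cc_f(h)\ll SX\Delta^{-1/2}D^\eta\ll XZD^{-\eta}.
\eeq

\emph{The small frequencies.} Put $b_k=1$. Poisson summation gives, for every
real $\theta$,
\beq
\label{eq:5.5}
\sum_h\sigma_2(h)e(\theta h)
\ll\delta Z\sum_{\xi\in\Xi}\prod_{i=1}^k(1+J^i\|\xi_i+\theta b_i\|)^{-2}
\ll\delta Z.
\eeq
We claim that, as $D\to\infty$,
\beq
\label{eq:5.6}
\sum_h\sigma_2(h)\Cc_f(h)=o(XZ).
\eeq
Together with \eqref{eq:5.4}, this contradicts \eqref{eq:5.2}.

If $D\geq L^{2/\eta}$, we use $\sum_{|n|\ll X}f(n)^2\ll XL$. By \eqref{eq:5.5}
and Parseval's identity, the sum in \eqref{eq:5.6} is then
$O(\delta ZXL)=O(XZD^{-\eta/2})$.

Suppose now that $D<L^{2/\eta}$. Then $J,\Delta\leq L^A$ with $A=k(2+2/\eta)$,
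and we take $z$ as in \eqref{eq:4.3}. The error in \eqref{eq:4.11} is
$O(X^{2/3})$, and \eqref{eq:5.5} gives
$\sum_h\sigma_2(h)\Sg_Q(h)\ll\delta Z\log Q$. So it suffices to prove
\eqref{eq:5.6} with $\Cc$ in place of $\Cc_f$.

By \eqref{eq:2.3} and \eqref{eq:4.11} we have $\lambda_j\ll D^\eta$. As $F$
takes each value at most $k$ times, $\sigma\ll D^\eta$ and
$\sum\sigma(h)^2\ll Z$. From the definition, $\sum|\sigma_1(h)|\ll S$ and
$\sigma_1\ll S/H$. By \eqref{eq:5.3}, $S\ll ZH^{1/2}/L$. Hence any submatrix of
$K(x,x')=\sigma_2(x'-x)$ satisfies the hypotheses of Proposition~\ref{J} with
\beq
\label{eq:5.7}
K_0\asymp\delta Z,\qquad K_1\asymp Z^{1/2}+Z/L,\qquad K_2\asymp D^\eta+Z/L^2.
\eeq

Put
\[
\Xc_1=\{\pi(\bp)-b_0:|p_i|\leq J^i\},\qquad
\Xc=\Xc_1\cup\{\pi(\bp):|p_i|\leq(|b|+3)J^i\}.
\]
The set $\Xc$ is a union of intervals of at least $H\geq L^2$ integers, so we
are in Case $\nu=1$ of Section~\ref{sec:3}. It is covered by $O(1)$ translates of
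$\Xc_1$, whence $|\Xc|\ll|\Xc_1|\ll J^s$. If $x\in\Xc_1$ and $\sigma_2(h)\neq0$,
then $x+h\in\Xc$. Therefore
\[
\sum_h\sigma_2(h)\Cc(h)=\frac1{|\Xc_1|}\sum_t
\sum_{\substack{x\in\Xc_1,\ x'\in\Xc\\1\leq t+x\leq X}}
K(x,x')\Lambda(t+x)\Lambda(t+x'),
\]
where $t$ runs through an interval of length $\asymp X$. For all but
$O(zL|\Xc|)$ values of $t$, we have $\Lambda(t+x)\leq2L\,1_{U_z}(x)$ for every
$x\in\Xc$. The remaining $t$ are negligible.

Apply Proposition~\ref{J} with $Y=D^{s+1}$ and $\varpi=2(\log\Delta)/L$. The
last sum is
\begin{multline}
\label{eq:5.8}
\ll XZ(\log D)^{10}\Bigl\{\delta^{1-1/\ell}
\Bigl(\frac{|\Xc|K_1^2}{Z^2}\Bigr)^{1/2\ell}\\
+J^{s/2\ell}\Bigl(\frac{L^{1/2}K_1}Z+\frac{LK_2}Z\Bigr)
+\frac{|\Xc|K_2}{ZD^{s+1}}\Bigr\}.
\end{multline}
For $k=1$ we have $|\Xc|\ll DL^2$, and \eqref{eq:5.1} gives
$Z\geq D^\varepsilon L^2$. For $k\geq2$ we have $|\Xc|\ll D^s$, and
\eqref{eq:5.1} gives $Z\geq J^\varepsilon L$. In both cases \eqref{eq:5.7}
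shows that
\[
\frac{|\Xc|K_1^2}{Z^2}+\frac{|\Xc|K_2}Z\ll D^s,\qquad
\frac{L^{1/2}K_1}Z+\frac{LK_2}Z\ll J^{-c},
\]
where $c=\min(\varepsilon/2,1/(2A))$. For a sufficiently large fixed $\ell$, the
expression in braces in \eqref{eq:5.8} is
$O(D^{-\eta/2}+D^{-c/2}+D^{-1})$. This proves \eqref{eq:5.6}, and with it
Theorem~\ref{th:3}.\hfill$\square$

\subsection*{Proof of Theorems 1 and 2}

Let $m$ be even with $X\leq m\ll X$. If $m$ is not a sum of two primes, then
every nonzero term of $\Cc(-m)$ involves a proper prime power, and so
$\Cc(-m)\ll X^{1/2}L^2$. Since $\Sg(-m)>1.3$, each index with $F(j)=-m$
contributes at least $X^2$ to the sum in Theorem~\ref{th:3}, once $X$ is large.

The bound in Theorem~\ref{th:1} follows on taking $F(j)=-X-j$ and
$J=\lceil H\rceil$. For the asymptotic formula we may assume, by subdividing the
interval, that $H\leq2L^3$. Then $\mathcal R(m)=\Cc(-m)+O(L^5)$ for
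$X<m\leq X+H$, and the sum in Theorem~\ref{th:3} is $o(HX^2)$.

For Theorem~\ref{th:2} we may assume that $N$ is a large integer. Take
$X=2\phi(N)$ and $F(j)=-2\phi(N+j)$. Then $L\asymp\log N$, $N\leq X^{1/k}$, and
$X\leq-F(j)\ll X$ for $1\leq j\leq N$. Increasing $J$ by a bounded factor if
necessary, we may assume that $J$ is an integer with $J\geq L$. It remains to
note that
\[
J\Delta^{-1/(k(k+1))}=J^{1-1/(k+1)}L^{2/(k(k+1))}.\eqno\square
\]

\section{Application to other thin sequences}
\label{sec:6}

The power savings above are large enough to detect primes among the indices.
They give versions of the three primes theorem in which one prime is very small.

\begin{App}
Let $\varepsilon>0$. Every sufficiently large odd $N$ can be written as
\[
N=p_1+p_2+p_3,\qquad p_3\leq(\log N)^2(\log\log N)^{2+\varepsilon}.
\]
For each fixed $k\geq2$, every sufficiently large odd $N$ can also be written as
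\[
N=p_1+p_2+p_3^k,\qquad p_3\leq(\log N)^{1+\varepsilon}.
\]
\end{App}

\begin{proof}
Let $H$ be the integer part of the first bound. There are $\gg H/\log\log N$
even numbers $N-p$ with $3\leq p\leq H$. By Theorem~\ref{th:1},
$E(N-H-1,H)=o(H/\log\log N)$, so one of them is a Goldbach number.

For the second statement, apply Theorem~\ref{th:3} with $X=\lfloor N/2\rfloor$,
$F(j)=(2j+1)^k-N$ and $J=\lfloor(\log N)^{1+\varepsilon}/3\rfloor$. As in
Section~\ref{sec:5}, the number $N-(2j+1)^k$ is a Goldbach number for all but
$O(J^{1-c})$ indices $j\leq J$, with some $c>0$. But $2j+1$ is prime for
$\gg J/\log J$ of these indices.
\end{proof}

\begin{rema}
Theorem~\ref{th:3} gives the Hardy--Littlewood formula for prime pairs up to $X$
for almost all even differences $h\leq H$, once $H/L^2\to\infty$. It also gives
it for almost all differences $2j^2$ with $j\leq L^{1+\varepsilon}$. We do not
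know how to show that every interval $(X,X+H]$ contains even one Goldbach number
for some $H=o(L^2)$.
\end{rema}

\begin{thebibliography}{99}
\small

\bibitem{Alp} L.~Alp\"oge, Note announcing proofs of the Riemann hypothesis and
of GRH for Dirichlet $L$-functions, 20 November 2026,
\url{https://alpo.ge/remark.pdf}.

\bibitem{ACPP} I.~Alth\"ofer, D.~Chen, A.~Perelli and J.~Pintz, The exceptional
set of Goldbach numbers among polynomial values, arXiv:2611.09386.

\bibitem{BKW} J.~Br\"udern, K.~Kawada and T.~D.~Wooley, Additive representation
in thin sequences, II: the binary Goldbach problem, \emph{Mathematika} 47
(2000), 117--125.

\bibitem{FI} J.~Friedlander and H.~Iwaniec, \emph{Opera de Cribro}, Amer. Math.
Soc., 2010.

\bibitem{GY} D.~A.~Goldston and C.~Y.~Y\i ld\i r\i m, Primes in short segments
of arithmetic progressions, \emph{Canad. J. Math.} 50 (1998), 563--580.

\bibitem{GT} B.~Green and T.~Tao, The primes contain arbitrarily long arithmetic
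progressions, \emph{Ann. of Math.} 167 (2008), 481--547.

\bibitem{HB} D.~R.~Heath-Brown, The ternary Goldbach problem, \emph{Rev. Mat.
Iberoam.} 1 (1985), 45--59.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer.
Math. Soc., 2004.

\bibitem{JX} M.~Junge and Q.~Xu, Noncommutative Burkholder/Rosenthal
inequalities II: applications, \emph{Israel J. Math.} 167 (2008), 227--282.

\bibitem{KPP} J.~Kaczorowski, A.~Perelli and J.~Pintz, A note on the exceptional
set for Goldbach's problem in short intervals, \emph{Monatsh. Math.} 116 (1993),
275--282; Corrigendum, ibid. 119 (1995), 215--216.

\bibitem{Kat} I.~K\'atai, A remark on a paper of Ju.~V.~Linnik (Hungarian),
\emph{Magyar Tud. Akad. Mat. Fiz. Oszt. K\"ozl.} 17 (1967), 99--100.

\bibitem{Lic} J.~D.~Lichtman, Improved bounds for the binary Chowla conjecture,
arXiv:2611.28392.

\bibitem{Liu} B.~Liu, On a complete written proof of the Generalized Riemann
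Hypothesis for Dirichlet $L$-functions, arXiv:2611.38136.

\bibitem{LWW} G.~L\"u, Z.~Wang and J.~Wu, On the Hardy--Littlewood--Chowla
conjecture, arXiv:2610.20242.

\bibitem{MCM} \emph{Massively collaborative mathematics in the AI era: open
communities as a path to the frontier}, arXiv:2612.38135.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, The exceptional set in
Goldbach's problem, \emph{Acta Arith.} 27 (1975), 353--370.

\bibitem{Per} A.~Perelli, Goldbach numbers represented by polynomials,
\emph{Rev. Mat. Iberoam.} 12 (1996), 477--490.

\bibitem{Pin} J.~Pintz, On Goldbach numbers in short intervals,
arXiv:2612.46954.

\bibitem{Pra} K.~Prachar, Generalisation of a theorem of A.~Selberg on primes in
short intervals, in \emph{Topics in Number Theory} (Debrecen, 1974), Colloq.
Math. Soc. J\'anos Bolyai 13, North-Holland, 1976, 267--280.

\bibitem{RV} M.~Rudelson and R.~Vershynin, Sampling from large matrices: an
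approach through geometric functional analysis, \emph{J. ACM} 54 (2007),
Art.~21.

\bibitem{Sel} A.~Selberg, On the normal density of primes in small intervals,
and the difference between consecutive primes, \emph{Arch. Math. Naturvid.} 47
(1943), no.~6, 87--105.

\bibitem{Shao} X.~Shao, Narrower arithmetic progressions in the primes,
arXiv:2611.23488.

\bibitem{Tro} J.~A.~Tropp, Norms of random submatrices and sparse approximation,
\emph{C. R. Math. Acad. Sci. Paris} 346 (2008), 1271--1274.

\bibitem{Woo} T.~D.~Wooley, Nested efficient congruencing and relatives of
Vinogradov's mean value theorem, \emph{Proc. London Math. Soc.} 118 (2019),
942--1016.

\end{thebibliography}

\end{document}
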